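\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\M}{\overline{M}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\taut}{\operatorname{taut}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Prym}{\operatorname{Prym}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bbr}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Prym loci and Faber's second conjecture]{Hodge integrals on Prym loci, the Lambert curve, and Faber's second conjecture}
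\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a residue formula for the integral of $\lambda_g\lambda_{g-1}$ times an arbitrary Hodge class over any moduli space of double covers with $g$ dimensional Prym variety. Evaluating it on the Lambert curve, we find closed formulas, valid for all $g$, for the leading coefficients of the tautological projection of the Prym locus. The same evaluation proves Faber's second conjecture on the class of the Jacobian locus.
\end{abstract}

\maketitle

\section{Introduction}

In 1999, Faber \cite{Faber} used Mumford's calculus on the moduli space of curves \cite{Mumford} to study an enumerative form of the Schottky problem: what is the class of the Jacobian locus? On a toroidal compactification $\Ab_g$ of the moduli stack of principally polarized abelian varieties, the Chern classes $\lambda_1,\dotsc,\lambda_g$ of the Hodge bundle generate a ring with Poincar\'e duality, and the square-free monomials form a basis \cite{vdG}. Every cycle $Z$ therefore has a \emph{tautological projection} $\taut[Z]$, the class in this ring which has the same Hodge integrals as $Z$ (see also \cite{CMOP}). Faber computed $\taut[\Jac_g]$ for $g\le 7$ and conjectured formulas for two of its coefficients for all $g$. The first conjecture follows from Faber and Pandharipande's evaluation of $\lambda_{g-1}^3$ \cite{FP1}.

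Len, Molcho, and Nabijou \cite{LMN} recently gave an algorithm for the tautological projections of Prym loci. They ask for formulas valid in every genus, at least for certain coefficients, on the model of Faber's two conjectures \cite[\S0.7.1]{LMN}. In this paper we answer their question for double covers with any number of branch points.

The classical case is the closure $\Prym_g\subset\Ab_g$ of the locus of Prym varieties of \'etale double covers of curves of genus $g+1$. For $g\ge5$ it has dimension $3g$. Let
\[
\Pi_g=\prod_{i=1}^{g-2}\frac{2}{(2i+1)|B_{2i}|},
\]
where $B_{2i}$ is the Bernoulli number, and let
\begin{align*}
P_g&=\frac{(180g^3-2025g^2+7410g-8704)\,4^{g-1}+40(9g^3-27g^2-174g+464)-4^{7-g}}{1244160},\\
Q_g&=\frac{(56-15g)\,4^{g-1}+200(3g-11)+14\cdot4^{5-g}}{86400}.
\end{align*}
For $g\ge6$, exactly two square-free monomials of the relevant degree avoid $\lambda_{g-2}$, $\lambda_{g-1}$, and $\lambda_g$. Our main theorem gives their coefficients.

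\begin{theorem}\label{thm:prym}
For all $g\ge 6$, modulo $(\lambda_{g-2},\lambda_{g-1},\lambda_g)$ we have
\[
\taut[\Prym_g]=\frac{\Pi_g}{3}\Big((P_g+Q_g)\,\lambda_1\lambda_2-(P_g+4Q_g)\,\lambda_3\Big)\prod_{i=4}^{g-3}\lambda_i .
\]
\end{theorem}

For example, $\taut[\Prym_6]=1350\,\lambda_1\lambda_2+135\,\lambda_3$. For $g=5$ the same computation gives the degree of the Prym map, $\Pi_5P_5=27$, which is a theorem of Donagi and Smith \cite{DS}. The formulas for ramified covers are in Proposition~\ref{prop:ramified}.

The simplest instance of our method settles Faber's second conjecture \cite[Conjecture~2]{Faber}, of which we know no earlier proof.

\begin{theorem}\label{thm:faber}
For all $g\ge5$, the coefficient of $\lambda_2\dotsm\lambda_{g-4}\lambda_{g-2}$ in $\taut[\Jac_g]$ is
\[
\left(\frac{g(2g-2)}{12}-2^{g-3}\right)\frac{\Pi_g}{2g-2}.
\]
\end{theorem}

Both results come from Theorem~\ref{thm:residue}, which writes every Hodge integral divisible by $\lambda_g\lambda_{g-1}$ as a single residue. It determines the tautological projections modulo $(\lambda_{g-1},\lambda_g)$. We do not determine the remaining coefficients.

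\section{Notation and Results}\label{sec:notation}

We work over $\mathbb{C}$. Let $\Hb_{h,b}$ be the stack of admissible double covers of stable curves of genus $h$ with $b$ ordered branch points. The map $\pi:\Hb_{h,b}\to\M_{h,b}$ has degree $2^{2h-1}$. When $b=0$, the trivial covers form a component of degree $\frac12$. Let $\Rb_{h,b}\subset\Hb_{h,b}$ be the locus of connected covers. Their Prym varieties have dimension
\[
g=h-1+\tfrac b2 .
\]
We assume throughout that $g\ge3$, and we put
\[
n=2g,\qquad q=4^{g-1},\qquad K=\frac{|B_{2g}|}{2g},\qquad N_g=K\,\frac{|B_{2g-2}|}{(2g-2)!}.
\]

On $\M_g$ let $\EE$ be the Hodge bundle, and on $\Hb_{h,b}$ let it be the anti-invariant part of the Hodge bundle of the cover. Write
\[
\lambda_i=c_i(\EE),\qquad p_k=k!\operatorname{ch}_k(\EE),\qquad \Lambda=\lambda_g\lambda_{g-1}\lambda_{g-2}.
\]
If $\EE$ has rank $m\geq 1$, then Mumford's relation $c(\EE)c(\EE^\vee)=1$ gives
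\begin{equation}\label{eq:mumford}
p_{2m-1}=(-1)^{m-1}\lambda_m\lambda_{m-1},\qquad p_k=0\quad\text{for }k\ge 2m .
\end{equation}
It also gives $\lambda_1^2=2\lambda_2$, $p_3=3\lambda_3-\lambda_1\lambda_2$, and $p_{2k}=0$ for $k>0$.

We will evaluate the following integrals.

\begin{prop}\label{prop:jacobian}
We have
\[
\int_{\M_g}\Lambda=\frac{N_g}{4(g-1)},\qquad \int_{\M_g}\lambda_g\lambda_{g-1}\lambda_{g-3}\lambda_1=\frac{g\,N_g}{24}.
\]
\end{prop}

\begin{prop}\label{prop:ramified}
For $b\ge6$, the integral $\int_{\Rb_{h,b}}\lambda_g\lambda_{g-1}\lambda_h$ is the coefficient of $u^{2h}$ in
\[
(4^g-1)\,K\left(\frac{\tan(u/4)}{u/4}\right)^{b/2-2}.
\]
For $b=4$ and $b=2$ we have
\begin{align*}
\int_{\Rb_{g-1,4}}\Lambda\lambda_1&=\frac{N_g}{18}\,(4^g-1)(3g-10+4^{3-g}),\\
\int_{\Rb_{g,2}}\Lambda\lambda_2&=\frac{N_g}{51840}\Big((180g^2-1275g+2176)\,4^{g-1}+20(9g^2+57g-232)+4^{6-g}\Big).
\end{align*}
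\end{prop}

\begin{prop}\label{prop:etale}
For $b=0$ we have
\[
\int_{\Rb_{g+1,0}}\Lambda\lambda_1\lambda_2=\frac{N_gP_g}{4},\qquad \int_{\Rb_{g+1,0}}\Lambda\,p_3=\frac{N_gQ_g}{4}.
\]
\end{prop}

The first formula in Proposition~\ref{prop:jacobian} and the hyperelliptic case $h=0$ of Proposition~\ref{prop:ramified} are due to Faber and Pandharipande \cite{FP1,FP2}.

To state the general formula, we collect all Hodge classes in the series
\[
\Phi=\exp\Big(\sum_{k\ge1}s_k\,p_{2k-1}\Big)
\]
and we define
\[
r(\psi)=\exp\Big(-\sum_{k\ge1}s_k\frac{B_{2k}}{2k}\psi^{2k-1}\Big),\qquad
\rho(\psi)=\exp\Big(-\sum_{k\ge1}s_k\frac{B_{2k}(\frac12)}{2k}\psi^{2k-1}\Big).
\]
Here $B_{2k}(\frac12)=(2^{1-2k}-1)B_{2k}$. We write $r_1$ for the coefficient of $\psi$ in $r$.

Let $z$ be a variable and let $E=z^2/2$. A dot denotes $d/dE$, and $\Res$ denotes the residue at $z=0$. Define a linear map $f\mapsto f^\sharp$ on series in $\psi$ by
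\[
(\psi^l)^\sharp=\frac{2z^{2l+1}}{(2l+1)!!}.
\]
It satisfies $(f/\psi)^\sharp=df^\sharp/dE$, and this rule extends it to negative powers of $\psi$. For two variables we set $(\psi_1^l\psi_2^m)^\sharp=(\psi^l)^\sharp(\psi^m)^\sharp$. For $f=r$ or $\rho$, let
\[
e_f=\frac{1-f(\psi_1)f(\psi_2)}{\psi_1+\psi_2},\qquad L_f=e_f^\sharp,\qquad M_f=\frac1{z^4}+\Big(\frac{e_f}{\psi_1\psi_2}\Big)^\sharp .
\]
In two variables $d/dE$ corresponds to multiplication by $\psi_1^{-1}+\psi_2^{-1}$. Hence, with $F=f^\sharp$,
\begin{equation}\label{eq:LM}
\dot L_f=4z^{-2}-\dot F^2,\qquad \dot M_f=-\ddot F^2 .
\end{equation}

\begin{theorem}\label{thm:residue}
Let $\eta=r^\sharp$ and $\xi=\rho^\sharp$. Then
\begin{align}
\int_{\M_g}\lambda_g\lambda_{g-1}\Phi&=\frac{K}{2(n-1)(n-2)}\Res\,\eta^{2-n}\,dE,\label{eq:resM}\\
\int_{\Rb_{h,b}}\lambda_g\lambda_{g-1}\Phi&=K\Res\,\eta^{-n}\Big(\frac{2^n-1}{4z^4}\,\xi^b\exp(L_\rho)+C_b\Big)dE,\label{eq:resR}
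\end{align}
where $C_b=0$ for $b\ge4$, and
\[
C_2=\frac{\dot\xi^2-\dot\eta^2}{4},\qquad
C_0=\frac1{32}\Big(8M_\rho+4M_r+\dot\eta\ddot\eta-n\frac{\ddot\eta}{\eta}\Big).
\]
\end{theorem}

Equation~\eqref{eq:resM} restates the known $\lambda_g\lambda_{g-1}$ formula for descendants. The content of the theorem is \eqref{eq:resR}.

\subsection{Outline of the proof}
In \S\ref{sec:residue} we expand $\Phi$ as a sum over stable graphs. Very few graphs survive multiplication by $\lambda_g\lambda_{g-1}$, and this reduces Theorem~\ref{thm:residue} to two alternating sums of $\psi$ integrals. In \S\ref{sec:ramified} and \S\ref{sec:etale} we take $\Phi$ near the total Chern class. The residues then become Taylor coefficients of hyperbolic functions, and we obtain Propositions~\ref{prop:jacobian}--\ref{prop:etale}. The two alternating sums are computed from the KdV equations in \S\ref{sec:kdv}. We deduce Theorems~\ref{thm:prym} and~\ref{thm:faber} in \S\ref{sec:taut}.

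\section{The residue formulas}\label{sec:residue}

Let
\[
\KK=\exp\Big(\sum_{k\ge1}s_k\frac{B_{2k}}{2k}\kappa_{2k-1}\Big).
\]
By \cite{KMZ}, inserting $\KK$ in a descendant integral is the same as evaluating the corresponding generating function at the times
\begin{equation}\label{eq:times}
\sum_k t_k\psi^k=\psi\,(1-r(\psi)).
\end{equation}

On $\M_{h,b}$, push forward the class $\frac12\sum_{i+j=n-2}(-\psi')^i(\psi'')^j$ along the gluing maps, where $\psi'$ and $\psi''$ belong to the ordered branches of the node. Let $\delta_{\rm irr}$ be the contribution of the nonseparating node. Let $\delta_{\rm ev}$ and $\delta_{\rm odd}$ be the contributions of the separating nodes with an even, respectively odd, number of markings on each side. Put
\[
\Theta=\kappa_{n-1}+\sum_{j=1}^b\psi_j^{n-1}+\delta_{\rm ev}-\delta_{\rm odd},\qquad
\omega=\frac1{4z^5}-\frac{r_1}{12z^3}.
\]
The following will be proved in \S\ref{sec:kdv}.

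\begin{prop}\label{prop:sums}
For $n=2h-2+b$ and any power series $f_1,\dotsc,f_b$,
\begin{equation}\label{eq:sep}
\int_{\M_{h,b}}\Theta\,\KK\prod_jf_j(\psi_j)=2^{b-3}\Res\,\eta^{-n}\prod_jf_j^\sharp\;\frac{dE}{z^4}.
\end{equation}
Moreover,
\begin{equation}\label{eq:irr}
\int_{\M_{g,2}}\KK\sum_{i+j=n-2}(-\psi_1)^i\psi_2^j=\Res\Big(\frac{\omega\,\eta^{1-n}}{n-1}+\frac{\eta^{-n}}{4z^4}-\frac{n\,\ddot\eta\,\eta^{-n-1}}{24}\Big)dE .
\end{equation}
\end{prop}

We also need the integrals
\[
\br{f_1,\dotsc,f_m}=\int_{\M_{g,m}}\lambda_g\lambda_{g-1}\,\KK\prod_if_i(\psi_i).
\]
For a series $e$ in two variables we define the two-point bracket $\br{e}$ by linearity.

\begin{lemma}\label{lem:brackets}
Equation~\eqref{eq:resM} holds. Furthermore, for some $\Delta$ independent of $f_1$ and $f_2$,
\begin{align*}
\br{f}&=\frac{K}{2(n-1)}\Res\,(f/\psi)^\sharp\,\eta^{1-n}dE,\\
\br{f_1,f_2}&=\frac K2\Res\,(f_1/\psi)^\sharp(f_2/\psi)^\sharp\,\eta^{-n}dE+f_1(0)f_2(0)\,\Delta .
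\end{align*}
\end{lemma}
\textsc{Proof:} The $\lambda_g\lambda_{g-1}$ formula \cite{GP,Givental,LX1} states that
\[
\int_{\M_{g,m}}\lambda_g\lambda_{g-1}\prod_i\psi_i^{k_i}=\frac{(2g-3+m)!\,|B_{2g}|}{2^{2g-1}(2g)!\prod_i(2k_i-1)!!}
\]
when $k_i\ge1$ and $\sum(k_i-1)=g-2$. By the string equation it still holds, with $(-1)!!=1$, when one $k_i$ is zero. We sum over insertions of the times \eqref{eq:times} using the binomial series and the identity
\[
1-\sum_k\frac{t_kz^{2k-2}}{(2k-1)!!}=\frac{\eta}{2z}.
\]
This gives the two brackets, where $\Delta$ accounts for the one excluded pair $k_1=k_2=0$. With no markings it gives \eqref{eq:resM}. Indeed, $\lambda_g\lambda_{g-1}$ vanishes on the boundary of $\M_g$, so Mumford's formula for $\operatorname{ch}(\EE)$ shows that $\lambda_g\lambda_{g-1}\Phi=\lambda_g\lambda_{g-1}\KK$. \qed

\begin{lemma}\label{lem:push}
Let $\EE_h$ be the Hodge bundle of $\M_{h,b}$. Then
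\begin{multline*}
\int_{\Hb_{h,b}}(-1)^{g-1}p_{n-1}\,\KK\prod_jf_j(\psi_j)
=K\,\frac{2^n-1}{4}\Res\,\eta^{-n}\prod_jf_j^\sharp\,\frac{dE}{z^4}\\
+2^{1-b}\int_{\M_{h,b}}(-1)^{g-1}p_{n-1}(\EE_h)\,\KK\prod_jf_j(\psi_j).
\end{multline*}
\end{lemma}
\textsc{Proof:} Put
\[
\Theta_0=\kappa_{n-1}+\delta_{\rm ev}+\tfrac12\delta_{\rm irr},\qquad
\Theta_1=-\sum_j\psi_j^{n-1}+\delta_{\rm odd}+\tfrac12\delta_{\rm irr},
\]
so that $\Theta=\Theta_0-\Theta_1$. The formulas of Mumford \cite{Mumford} and Chiodo \cite{Chiodo} read
\[
p_{n-1}(\EE_h)=\frac{B_n}{n}(\Theta_0+\Theta_1),\qquad
\pi_*p_{n-1}=\frac{2^{2h-1}}{n}\big(B_n\Theta_0+B_n(\tfrac12)\Theta_1\big).
\]
Since $2h-1-n=1-b$, we get
\[
\pi_*p_{n-1}=2^{1-b}\Big(p_{n-1}(\EE_h)+(2^n-1)\frac{B_n}{n}\Theta\Big).
\]
Now apply \eqref{eq:sep}. \qed

\medskip
\noindent\textsc{Proof of Theorem~\ref{thm:residue}:} It remains to prove \eqref{eq:resR}. Exponentiating Chiodo's formula, as in \cite{JPPZ}, writes $\Phi$ as a sum over stable graphs $\Gamma$ whose edges are marked ramified or unramified. The term for $\Gamma$ has weight $1/|\operatorname{Aut}\Gamma|$. It carries $\KK$ at each vertex, $\rho(\psi)$ at each leg, $e_\rho$ at each ramified edge, and $e_r$ at each unramified edge. It is integrated over the product of the spaces of covers of the vertices, with a factor $2$ for each edge. At an unramified edge this factor counts the two ways of gluing the sheets. When $b=0$ we keep only the connected covers.

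On such a stratum, $\EE$ is the sum in rational K-theory of the bundles of the vertices and a trivial bundle. By \eqref{eq:mumford}, the class $\lambda_g\lambda_{g-1}=\pm p_{n-1}$ vanishes there unless the bundle of one vertex $v$ has the full rank $g$. The positive numbers $2h_v-2+\operatorname{val}(v)$, taken over all vertices, add up to $2g$. This leaves three possibilities.
\begin{enumerate}
\item[(A)] The cover of $v$ is connected. If $v$ has $b_v$ ramified half-edges and legs, then $2h_v-2+b_v=2g$. So $v$ is the only vertex, and all edges are ramified loops.
\item[(B)] The cover of $v$ is trivial, $h_v=g$, and $v$ has valence $2$. Then $b=0$ and $\Gamma$ is a single unramified loop. One of the two gluings is connected.
\item[(C)] The cover of $v$ is trivial, $h_v=g$, and $v$ has valence $1$. Then $v$ is attached to a rational tail with two legs if $b=2$, or to a tail of arithmetic genus one if $b=0$.
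\end{enumerate}

In case (A) with $j$ loops, the weight and the edge factors combine to $1/j!$, and we apply Lemma~\ref{lem:push} on $\Hb_{h-j,b+2j}$. The residue terms contain $\xi^bL_\rho^j/j!$ and vanish for $j>h$. They add up to the first term of \eqref{eq:resR}. By \eqref{eq:mumford}, the other terms of the lemma vanish unless $h-j\ge g$. This proves the theorem for $b\ge4$.

Let $b=2$. The remaining term of type (A) is $\frac12\br{\rho,\rho}$. Type (C) gives $\frac12\br{(1-r)/\psi}$, which is $-\frac12\br{r,r}$ by the string equation. By Lemma~\ref{lem:brackets} their sum is $K\Res\eta^{-n}C_2\,dE$.

Let $b=0$. There are three remaining contributions. The first is type (A) with $j=0$. Removing the trivial covers changes the factor $2^{1-b}=2$ to $\frac32$. On $\M_{g+1}$ we have $(-1)^{g-1}p_{n-1}(\EE_{g+1})=K(\Theta+\delta_{\rm irr})$, so Proposition~\ref{prop:sums} gives
\begin{equation}\label{eq:c1}
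K\Res\Big(\frac{3\,\omega\,\eta^{1-n}}{4(n-1)}+\frac{3\,\eta^{-n}}{8z^4}-\frac{n\,\ddot\eta\,\eta^{-n-1}}{32}\Big)dE .
\end{equation}
Next, type (A) with $j=1$ and type (B) give $\frac12\br{e_\rho}+\frac14\br{e_r}$. The constant $\Delta$ cancels because $e_\rho(0,0)=-\frac12e_r(0,0)$, and we get
\begin{equation}\label{eq:c2}
K\Res\,\eta^{-n}\Big(\frac{M_\rho}{4}+\frac{M_r}{8}-\frac{3}{8z^4}\Big)dE .
\end{equation}
Finally consider type (C). The connected covers of the tail have degree $\frac32$ over $\M_{1,1}$, and on them $\EE=0$ and $\Phi=1$. The graph sum for the tail, without its leg factor, is therefore $1/r(\psi_2)$. The coefficient of $\psi_2$ in $e_r(\psi,\psi_2)/r(\psi_2)$ is $(r-1-r_1\psi)/\psi^2$, and its weight is $2\cdot\frac12\cdot\frac32\cdot\frac1{24}=\frac1{16}$. By Lemma~\ref{lem:brackets} and integration by parts, type (C) gives
\begin{equation}\label{eq:c3}
\frac{K}{32(n-1)}\Res\,(\dddot\eta-24\,\omega)\,\eta^{1-n}dE
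=K\Res\Big(\frac{\dot\eta\ddot\eta\,\eta^{-n}}{32}-\frac{3\,\omega\,\eta^{1-n}}{4(n-1)}\Big)dE .
\end{equation}
The sum of \eqref{eq:c1}, \eqref{eq:c2}, and \eqref{eq:c3} is $K\Res\eta^{-n}C_0\,dE$. \qed

\section{Computing the Jacobian and ramified integrals}\label{sec:ramified}

\subsection{The Lambert curve}
Let $\nu_\pm=\pm z+O(z^2)$ be the two solutions of $e^\nu-1-\nu=E$, and put
\[
a_\pm=e^{\nu_\pm/2},\qquad u=\nu_+-\nu_-,\qquad v=a_+-a_- .
\]
We use $u$ as a local coordinate and write $\theta=u\frac{d}{du}$. Define
\[
X=u\tanh\frac u4,\qquad Y=u\coth\frac u4,\qquad D=\frac u2\coth\frac u2-1,\qquad \phi=\frac{u^2}4-D^2 .
\]
Since $a_+^2-a_-^2=u$ and $a_+/a_-=e^{u/2}$, we have $X=v^2$ and $Y=(a_++a_-)^2$. From $\dot\nu_\pm=1/(a_\pm^2-1)$ we obtain
\begin{equation}\label{eq:nu}
\ddot\nu_\pm=-\dot\nu_\pm^2-\dot\nu_\pm^3,\qquad \dot\nu_+\dot\nu_-=-\frac1\phi,\qquad dE=\phi\,\frac{du}u .
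\end{equation}
We also have $XY=u^2$, $X+Y=4(D+1)$, and
\begin{equation}\label{eq:theta}
\theta D=\phi-D,\qquad \theta X=X+\frac{u^2-X^2}4,\qquad \theta Y=Y+\frac{u^2-Y^2}4 .
\end{equation}

\begin{lemma}\label{lem:lambert}
For $\Phi=c(\EE^\vee)$ we have $\eta=u$, $\xi=2v$, and
\[
(\dot\xi^2-\dot\eta^2)\,dE=-X\frac{du}u,\qquad \exp(L_\rho)\frac{dE}{z^4}=\frac{Y^2}{4u^2}\,\frac{du}u .
\]
\end{lemma}
\textsc{Proof:} Here $s_k=-1/(2k-1)$, so $r$ and $\rho$ are the Stirling series of $\Gamma(\psi^{-1}+\alpha)$ for $\alpha=0$ and $\alpha=\frac12$. By Euler's integral, they are the asymptotic expansions of
\[
\frac1{\sqrt{2\pi\psi}}\int e^{-z^2/2\psi}\,e^{\alpha\nu_+}\frac{d\nu_+}{dz}\,dz .
\]
Integrating term by term shows that $r^\sharp$ and $\rho^\sharp$ equal $\int_{\nu_-}^{\nu_+}e^{\alpha\nu}d\nu$. This gives $\eta=u$ and $\xi=2v$. Next,
\[
\dot\xi^2-\dot\eta^2=(a_+\dot\nu_+-a_-\dot\nu_-)^2-(\dot\nu_+-\dot\nu_-)^2=\dot\nu_+\dot\nu_-X .
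\]
Using \eqref{eq:nu} and $2\sinh\frac u2=u/(a_+a_-)$, we find $\dot u^2dE=d\log(\phi\sinh^2\frac u2)$. So \eqref{eq:LM} gives
\[
d\log\big(z^{-4}\exp L_\rho\big)=-\dot\xi^2dE=d\log\frac{\cosh^4(u/4)}{\phi\,\sinh^2(u/2)} .
\]
The last formula follows by comparing leading terms at $u=0$. \qed

\subsection{Deformations}
Let $J$ be integration with respect to $E$, starting at $u=0$, so that $(\psi f)^\sharp=Jf^\sharp$. Differentiation using \eqref{eq:nu} and \eqref{eq:theta} shows that
\[
Ju=uD,\quad J^2u=uk_2,\quad J^3u=uk_3,\quad Jv=v\ell_1,\quad J^2v=v\ell_2,
\]
where
\begin{gather*}
k_2=\frac{D^2-D}2+\frac{u^2}{24},\qquad k_3=\frac{D^3}6+\frac{u^2D}{24}-\frac{5k_2}6,\\
\ell_1=2D-\frac X3,\qquad \ell_2=\frac{4D^2-8D}3+\frac{8X}9-\frac{X^2}{15}.
\end{gather*}

For the rest of this section take
\begin{equation}\label{eq:eps}
\Phi=c(\EE^\vee)\exp(-24\,\eps\lambda_1).
\end{equation}
This multiplies $r$ by $e^{2\eps\psi}$ and $\rho$ by $e^{-\eps\psi}$. Thus $\eta=e^{2\eps J}u$ and $\xi=2e^{-\eps J}v$. Let $\Upsilon=(\eta/u)^{-n}$. Modulo $\eps^4$,
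\begin{multline*}
\Upsilon=1-2n\eps D+2n\eps^2\big((n+1)D^2-k_2\big)\\
+\tfrac43n\eps^3\big(3(n+1)Dk_2-k_3-(n+1)(n+2)D^3\big).
\end{multline*}
We write $\delta L_f$ and $\delta M_f$ for the changes in $L_f$ and $M_f$. If $f$ is multiplied by $e^{a\psi}$, then $e_f$ changes by $-f(\psi_1)f(\psi_2)(e^{a(\psi_1+\psi_2)}-1)/(\psi_1+\psi_2)$. So with $F=f^\sharp$ we have, modulo $a^4$,
\begin{equation}\label{eq:delta}
\begin{aligned}
\delta L_f&=-aF^2-a^2F\,JF-\tfrac13a^3\big(F\,J^2F+(JF)^2\big),\\
\delta M_f&=-a\dot F^2-a^2F\dot F-\tfrac13a^3\tfrac{d}{dE}(F\,JF).
\end{aligned}
\end{equation}
In particular, $\delta L_\rho=X\big(4\eps-4\eps^2\ell_1+\frac43\eps^3(\ell_2+\ell_1^2)\big)$.

\subsection{Extracting coefficients}
Let $[F]$ be the coefficient of $u^n$ in $F$, and set
\[
\beta=[D],\quad x=[X],\quad y=[Y],\qquad \beta'=[u^2D],\quad x'=[u^2X],\quad y'=[u^2Y].
\]
Then $\beta=B_n/n!$ and $K\beta'=(-1)^gN_g$, and
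\[
y=\beta/q,\qquad x=(2^n-1)y,\qquad y'=4\beta'/q,\qquad x'=(q-1)y' .
\]
Since $[\theta F]=n[F]$, the equations \eqref{eq:theta} lower the degree of any polynomial in $X$ and $Y$. For $n\ge6$ they give
\begin{equation}\label{eq:table}
\begin{gathered}{}
[D^2]=-(n+1)\beta,\qquad [D^3]=\tbinom{n+2}2\beta+\tfrac14\beta',\\
[Y^2]=-4(n-1)y,\qquad [YD]=-ny,\\
[YD^2]=\tbinom{n+1}2y+\tfrac1{16}(3y'+x'),\qquad [D\,\theta Y]=-\tbinom{n+1}2y+\tfrac1{16}(x'-y').
\end{gathered}
\end{equation}
The same formulas hold with $X,x,x'$ and $Y,y,y'$ exchanged. We also have $[u^2\phi]=(n-1)\beta'$ and $[u^2k_2]=-g\beta'$.

\medskip
\noindent\textsc{Proof of Proposition~\ref{prop:jacobian}:} Modulo $\eps^2$,
\[
\Res\,\eta^{2-n}dE=\Res\,u^{1-n}\,d\big(Ju-2(n-2)\eps J^2u\big)=(n-1)\beta'\big(1+2g(n-2)\eps\big).
\]
The degree $g-2$ part of $\Phi$ is $(-1)^g(\lambda_{g-2}+24\eps\lambda_{g-3}\lambda_1)$ modulo $\eps^2$. Both formulas now follow from \eqref{eq:resM}. \qed

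\medskip
\noindent\textsc{Proof of Proposition~\ref{prop:ramified}:} Let $\Xi=\Upsilon\,(\xi/2v)^b\exp(\delta L_\rho)$. By Lemma~\ref{lem:lambert}, the first term of \eqref{eq:resR} is
\begin{equation}\label{eq:first}
K(2^n-1)\,2^{b-4}\,\big[u^2X^{b/2-2}\,\Xi\big].
\end{equation}
For $b\ge6$ we set $\eps=0$. Then \eqref{eq:first} equals $(-1)^h\int\lambda_g\lambda_{g-1}\lambda_h$, and replacing $u$ by $\sqrt{-1}\,u$ gives the first claim.

For $b=4$ the coefficient of $\eps$ gives
\[
-24(-1)^g\int\Lambda\lambda_1=K(2^n-1)\Big(-(2n+8)\beta'+\frac{16}3x'\Big),
\]
which is the second claim.

For $b=2$, equation \eqref{eq:LM} shows that $4C_2\,dE=d(L_r-L_\rho)$. Hence $576(-1)^g\int\Lambda\lambda_2$ is the coefficient of $\eps^2$ in
\begin{equation}\label{eq:b2}
\frac K4\Big((2^n-1)[Y\Xi]+\big[\Upsilon\cdot\big({-X}+\theta(\delta L_r-\delta L_\rho)\big)\big]\Big),
\end{equation}
where $\delta L_r=-2\eps u^2-4\eps^2u^2D+O(\eps^3)$. The coefficient of $\eps^2$ in $\Xi$ is
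\[
\big(2n^2+9n+\tfrac{16}3\big)D^2+\big(n-\tfrac83\big)D-\tfrac n{12}u^2+\tfrac89X-\tfrac{28n+76}3DX+\tfrac{542}{45}X^2 .
\]
Put $c=\frac n6(6n^3+33n^2+37n+32)$. By \eqref{eq:table}, the coefficients of $\eps^2$ in the two brackets of \eqref{eq:b2} are
\begin{gather*}
c\,y+\Big(\big(\tfrac{n^2}8-\tfrac{85n}{48}+\tfrac{272}{45}\big)q+\tfrac{n^2}4+\tfrac{25n}{24}-\tfrac{512}{45}\Big)y',\\
-c\,x+\Big(\big(\tfrac{19n}{48}-\tfrac{3n^2}8\big)q+\tfrac{n^2}4+\tfrac{25n}{24}\Big)y' .
\end{gather*}
We multiply the first by $2^n-1=4q-1$ and add. The terms with $c$ cancel, leaving
\[
\Big(\big(\tfrac{n^2}2-\tfrac{85n}{12}+\tfrac{1088}{45}\big)q^2+\big(\tfrac{n^2}2+\tfrac{19n}3-\tfrac{464}9\big)q+\tfrac{512}{45}\Big)y' .
\]
This is the third claim. \qed

\section{Computing the \'etale integrals}\label{sec:etale}

In this section $b=0$. Besides \eqref{eq:eps}, we use the first order deformation
\begin{equation}\label{eq:gamma}
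\Phi=c(\EE^\vee)(1+120\,\gamma\,p_3),\qquad\gamma^2=0 .
\end{equation}
It multiplies $r$ by $1+\gamma\psi^3$ and $\rho$ by $1-\frac78\gamma\psi^3$. If $f$ is multiplied by $1+a\psi^3$ with $a^2=0$, then the analogue of \eqref{eq:delta} is
\[
\delta L_f=-a\big(2F\,J^2F-(JF)^2\big),\qquad \delta M_f=-a\big(2\dot F\,JF-F^2\big).
\]
For either deformation let $\Upsilon=(\eta/u)^{-n}$ and $m=\dot\eta-\dot u$, and define
\[
\mu=\phi\Big(\frac{\delta M_\rho}4+\frac{\delta M_r}8\Big),\qquad
\Psi=(3+2D)\frac mu-\frac{dm}{du}+\frac{3m^2}2+\frac{m^3\phi}{2u}.
\]
We also define a linear functional
\[
\TT(F)=\Big[\frac{(2^{n+2}-1)Y^2-X^2-2u^2}{64\,u^2}\,F\Big].
\]
To compute it, use $Y^2=4Y(D+1)-u^2$ and the following consequence of \eqref{eq:theta}:
\[
(j+1)YD^{j+1}=-(\theta+j)(YD^j)+\tfrac j4u^2YD^{j-1}+\tfrac12u^2D^j .
\]
Both identities also hold for $X$. The result is
\begin{equation}\label{eq:T}
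\begin{gathered}
\TT(1)=0,\qquad \TT(D)=\tfrac1{16}\beta,\qquad \TT(D^2)=-\tfrac n8\beta,\qquad \TT(u^2)=-\tfrac{3(n-1)}4\beta,\\
\TT(D^3)=\tfrac{3n(n+1)}{32}\beta+\tfrac{q+5}{64}\beta',\qquad \TT(u^2D)=\tfrac{3n(n-1)}8\beta+\tfrac7{16}\beta' .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:four}
For either deformation,
\[
\frac1K\int_{\Rb_{g+1,0}}\lambda_g\lambda_{g-1}\Phi
=\TT(\Upsilon)+\frac{2^n-1}{16}\Big[Y\Upsilon\,\frac{\exp(\delta L_\rho)-1}{X}\Big]+[\Upsilon\mu]+\frac n{32}\big[(\eta/u)^{-n-1}\Psi\big].
\]
\end{lemma}
\textsc{Proof:} We first consider $\Phi=c(\EE^\vee)$. Up to additive constants,
\begin{align*}
M_r&=\sum_\pm\Big(\frac{\dot\nu_\pm^3}3+\frac{\dot\nu_\pm^4}4\Big)-\frac{2a_+^2a_-^2}{u^2}\,\dot\nu_+\dot\nu_-,\\
M_\rho&=\sum_\pm\Big(\frac{\dot\nu_\pm^2}8+\frac{\dot\nu_\pm^3}3+\frac{\dot\nu_\pm^4}4\Big)-\frac{a_+a_-(a_+^2+a_-^2)}{u^2}\,\dot\nu_+\dot\nu_- ,
\end{align*}
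because by \eqref{eq:nu} these expressions have the derivatives prescribed by \eqref{eq:LM}. Equation~\eqref{eq:nu} also gives
\begin{equation}\label{eq:udot}
\dot u\ddot u-\frac d{dE}\frac{\ddot u}{\dot u}=-\sum_\pm(\dot\nu_\pm^2+4\dot\nu_\pm^3+3\dot\nu_\pm^4),\qquad
\dot u^2+\frac{\ddot u}{\dot u}=(3+2D)\frac{\dot u}u .
\end{equation}
Therefore, for some constant $c_0$,
\[
\Omega:=\frac1{32}\Big(8M_\rho+4M_r+\dot u\ddot u-\frac d{dE}\frac{\ddot u}{\dot u}\Big)dE=\frac{3Y^2-2u^2-X^2}{64u^2}\,\frac{du}u+c_0\,dE .
\]
Integration by parts gives $\Res u^{-n}C_0\,dE=\Res u^{-n}\Omega$. By \eqref{eq:first}, the right hand side of \eqref{eq:resR} is then $K(\TT(1)+c_0(n+1)\beta)$. The left hand side is zero because $\lambda_{g+1}=0$. Hence $c_0=0$.

Now deform $\Phi$. The term \eqref{eq:first} and $K\Res\eta^{-n}\Omega$ together give the first two terms of the lemma. The changes in $M_\rho$ and $M_r$ give the third. After integrating by parts, what remains of $\Res\eta^{-n}C_0\,dE$ is
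\[
\frac1{32}\Res\Big(\eta^{-n}\,d\big(m\dot u+\tfrac12m^2\big)-n\,\eta^{-n-1}\big(\dot m-m\,\ddot u/\dot u\big)dE\Big).
\]
One more integration by parts and the second identity in \eqref{eq:udot} turn this into $\frac n{32}\Res\eta^{-n-1}\Psi\,du$. \qed

\medskip
\noindent\textsc{Proof of Proposition~\ref{prop:etale}:} For the deformation \eqref{eq:gamma} we have
\begin{gather*}
\Upsilon=1-n\gamma k_3,\qquad \delta L_\rho=\tfrac72\gamma X(2\ell_2-\ell_1^2),\qquad \Psi=\gamma\,(2+2D-\theta)k_2,\\
\mu=\tfrac78\gamma\,(\ell_1\theta X-X\phi)-\tfrac18\gamma\,u^2(2D-\phi).
\end{gather*}
By \eqref{eq:table} and \eqref{eq:T}, the coefficients of $\gamma$ in the four terms of Lemma~\ref{lem:four} are, in order,
\begin{align*}
&-\tfrac{n^2(2n+5)}{64}\,\beta-\tfrac{n(q^2+12q)}{1536}\,y',
&&\tfrac{7n(7-n)}{48}\,x+\tfrac{7(4q-1)(q+14)}{5760}\,y',\\
&\tfrac{7n(n-7)}{48}\,x+\Big(\tfrac{21(2-q)}{128}+\tfrac{(n-3)q}{32}\Big)y',
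&&\tfrac{n^2(2n+5)}{64}\,\beta+\tfrac{nq}{384}\,y' .
\end{align*}
Adding them, we get
\[
120(-1)^g\int\Lambda\,p_3=Ky'\Big(\big(\tfrac7{1440}-\tfrac n{1536}\big)q^2+\big(\tfrac{5n}{192}-\tfrac{55}{288}\big)q+\tfrac{14}{45}\Big),
\]
which is the second formula of the proposition.

For the deformation \eqref{eq:eps} we have, modulo $\eps^4$,
\begin{align*}
\frac{\exp(\delta L_\rho)-1}X&=4\eps+\eps^2\big(\tfrac{28}3X-8D\big)\\
&\qquad+\eps^3\big(\tfrac{64}9D^2-\tfrac{32}9D+\tfrac{32}{27}X-\tfrac{304}9DX+\tfrac{2168}{135}X^2\big),\\
\mu&=-\tfrac14\eps X-\eps^2\,\theta\big(\tfrac12X+\tfrac14u^2\big)+\tfrac13\eps^3\,\theta(X\ell_1-u^2D),\\
\Psi&=4\eps(1+D)+\eps^2\big(6D+6D^2+\tfrac{11}2u^2\big)\\
&\qquad+\eps^3\big(\tfrac43(2+2D-\theta)k_2+12u^2D+4u^2\phi\big).
\end{align*}
Put $c_1=\frac{n^2}{48}(6n^3+12n^2+2n-1)$ and $c_2=\frac n{72}(18n^3+63n^2+43n+32)$. The coefficients of $\eps^3$ in the four terms of Lemma~\ref{lem:four} are
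\begin{align*}
&-c_1\beta-\Big(\tfrac{n(6n^2+9n+4)}{1152}q^2+\tfrac{n(5n^2+4n+1)}{192}q\Big)y',\\
&c_2x+\tfrac{4q-1}{16}\Big(\big(\tfrac{n^2}2-\tfrac{41n}{12}+\tfrac{1088}{135}\big)q+n^2+\tfrac{13n}6-\tfrac{2048}{135}\Big)y',\\
&-c_2x+\Big(\big(\tfrac{5n}{64}-\tfrac{3n^2}{32}\big)q+\tfrac{n^2}{16}+\tfrac{13n}{96}\Big)y',\\
&c_1\beta+\tfrac{n(9n^2-24n-13)}{576}\,q\,y' .
\end{align*}
Since $\lambda_1^3=2\lambda_1\lambda_2$, adding them gives
\begin{multline*}
4608(-1)^g\int\Lambda\lambda_1\lambda_2=Ky'\Big(\big(\tfrac{n^3}{192}-\tfrac{15n^2}{128}+\tfrac{247n}{288}-\tfrac{272}{135}\big)q^2\\
+\big(\tfrac{n^3}{96}-\tfrac{n^2}{16}-\tfrac{29n}{36}+\tfrac{116}{27}\big)q-\tfrac{128}{135}\Big),
\end{multline*}
which is the first formula. \qed

\section{Computing the alternating sums}\label{sec:kdv}

We now supply the proof of Proposition~\ref{prop:sums}. For $b=0$, equation \eqref{eq:sep} is an identity of Liu and Xu \cite{LX2}. For general $b$ it is the orbifold counterpart of Maulik's descendant formula for the $A_1$ surface \cite{Maulik} (see also Zhou \cite{Zhou}). Equation \eqref{eq:irr} lies one order beyond the $\lambda_g\lambda_{g-1}$ formula. We derive both equations from a single WKB expansion. The scaling that we use is known in the physics literature from the study of the spectral form factor \cite{OS,BKY,SSYY}. Notation introduced in this section is local to it.

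\subsection{The KdV equations}
Let $\bbr{\tau_{k_1}\dotsm\tau_{k_m}}$ be the generating function of $\psi$ integrals in the times $t_0,t_1,\dotsc$, with genus $h$ weighted by $\hbar^{2h}$. Let $\OO=\mathbb{C}[[t_0,t_1,\dotsc]]$, let $\tilde t_k=t_k-\delta_{k1}$, and let a prime denote $\partial/\partial t_0$. Put
\begin{gather*}
w=\bbr{\tau_0\tau_0}=w_0+\hbar^2w_1+\dotsb,\qquad
V(\zeta_1,\zeta_2)=\sum_{i,j}\zeta_1^i\zeta_2^j\bbr{\tau_i\tau_j},\\
\JJ(\zeta)=\sum_j\zeta^j\bbr{\tau_j}+\sum_k(-1)^k\tilde t_k\zeta^{-k-1},\qquad R=\zeta\JJ',\qquad H=\zeta^{-1/2}R .
\end{gather*}
We will use the string and dilaton equations and the standard formulas
\[
t_0=w_0-\sum_{k\ge1}\frac{t_kw_0^k}{k!},\qquad w_1=\frac{(\log w_0')''}{24}.
\]
The Witten--Kontsevich theorem \cite{Witten,Kontsevich} gives
\begin{gather}
2(\partial_\zeta-w)H'-w'H=\tfrac14\hbar^2H''',\label{eq:lenard}\\
3\,\partial_{t_1}H=(2\partial_\zeta+w)H'-w'H .\label{eq:flow}
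\end{gather}
Writing $H_i=H(\zeta_i)$, it also gives
\begin{multline}\label{eq:twopoint}
4(\partial_{\zeta_1}-\partial_{\zeta_2})^2\big((\zeta_1\zeta_2)^{1/2}V\big)
=(2\partial_{\zeta_1}+2\partial_{\zeta_2}-4w)H_1H_2\\
-\tfrac12\hbar^2(H_1''H_2+H_1H_2''-H_1'H_2')+(\zeta_1+\zeta_2)(\zeta_1\zeta_2)^{-3/2}.
\end{multline}
These are the Lenard recursion, the first flow, and the two-point formula \cite{BDY} for the resolvent $\sum_j(2j-1)!!\,R_j\,(2E)^{-j-1/2}$, where $R=\sum_jR_j\zeta^j$. We have rewritten them by the substitution $(2j-1)!!\,(2E)^{-j-1/2}\mapsto\zeta^{j-1/2}$, under which $E$ becomes $\partial_\zeta$.

\subsection{An integral representation}
Let $\pp=\sqrt{2(E-w_0)}$. We work in $\OO((\pp))$, taking time derivatives at fixed $E$. Then $\pp'=-w_0'/\pp$, and $w_0'$ is a unit. It follows that $\partial/\partial t_0$ is bijective on series odd in $\pp$, and that its kernel lies in $\OO[[\pp^2]]=\OO[[E]]$.

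Let $G=\pp^{-1}+O(\hbar^2)$ be the solution of
\begin{equation}\label{eq:G}
2(E-w)G^2-\tfrac14\hbar^2(2GG''-G'^2)=1 .
\end{equation}
Its expansion at $E=\infty$ is the resolvent, so it satisfies \eqref{eq:lenard} and \eqref{eq:flow} with $E$ in place of $\partial_\zeta$. Let $S=S_0+\hbar^2S_1+\dotsb$ be the odd solution of $S'=2/G$. Differentiating shows that
\begin{equation}\label{eq:S}
S_0=-2\int_{w_0}^E\sqrt{2(E-s)}\,\Big(1-\sum_{k\ge0}\frac{t_{k+1}s^k}{k!}\Big)ds,\qquad
S_1=-\frac{5w_0'}{12\,\pp^3}-\frac{w_0''}{12\,w_0'\,\pp}.
\end{equation}
Put $\eta(E)=-\dot S_0=2\pp/w_0'+O(\pp^3)$. This is another local coordinate, and we write $E_\eta=dE/d\eta$. At the times \eqref{eq:times} we have $w_0=0$, $w_0'=1$, and $w_0''=-r_1$. There \eqref{eq:S} gives
\begin{equation}\label{eq:special}
\pp=z,\qquad \eta(E)=r^\sharp,\qquad \partial_{t_l}S_0=(\psi^l)^\sharp,\qquad \dot S_1-w_0'\pp^{-5}=\omega .
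\end{equation}

We now set $\zeta=\eta/\hbar$ and expand in $\hbar$ at fixed $\eta$. Let $A(\eta)$ be the critical value of $\eta E+S_0(E)$, taken at the point where $\eta(E)=\eta$. Then $\partial_\eta A=E$ and $\partial_{t_l}A=\partial_{t_l}S_0$. In particular $A'=2\pp$.

\begin{lemma}\label{lem:laplace}
As a formal Laplace expansion at this critical point,
\[
H(\zeta)=\frac1{\sqrt{2\pi}}\int e^{\zeta E}\,G\,e^{S/\hbar}\,dE .
\]
In particular, $R=e^{A/\hbar}\big((\eta E_\eta)^{1/2}\pp^{-1}+O(\hbar)\big)$, and $e^{-A/\hbar}R\in\OO[[\eta,\hbar]]$.
\end{lemma}
\textsc{Proof:} Write $\log R=\zeta w+\sum_{j\ge1}\hbar^{2j}\varrho_j$. By the string equation, $\varrho_j$ involves the derivatives of $w$ but not $w$ itself. By homogeneity it is then a polynomial in $\zeta$. We claim that its degree is at most $2j+1$. Divide \eqref{eq:lenard} by $H/\zeta$ and take the coefficient of $\hbar^{2j}$. The terms containing $\varrho_j$ are
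\[
2\zeta^2w'\partial_\zeta\varrho_j+(2\zeta\partial_\zeta-1)\varrho_j' ,
\]
and by induction all other terms have degree at most $2j+2$. This proves the claim.

Thus $\hbar\log R\in\OO[[\eta,\hbar]]$. By \eqref{eq:lenard}, its value $A_0$ at $\hbar=0$ satisfies $\partial_\eta A_0=w_0+A_0'^2/8$, and it vanishes at $\eta=0$. These conditions determine $A_0$, and $A$ satisfies them, so $A_0=A$.

The formal Laplace transform is invertible, since its leading term is multiplication by a unit. So $H$ is the transform of $c\,Ge^{S/\hbar}$ for a unique $c\in\OO((\pp))[[\hbar]]$. Both $c\,Ge^{S/\hbar}$ and $Ge^{S/\hbar}$ satisfy \eqref{eq:lenard} and \eqref{eq:flow} with $E$ in place of $\partial_\zeta$. For the latter this follows from \eqref{eq:G} and from the identity $3\partial_{t_1}S=(2E+w)S'$, whose two sides are odd and have the same $t_0$-derivative.

The lowest order term of \eqref{eq:lenard} now forces $c'=0$, so $c\in\OO[[E,\hbar]]$. Then \eqref{eq:flow} gives $\partial_{t_1}c=0$. The dilaton operator $\hbar\partial_\hbar+\sum_k\tilde t_k\partial_{t_k}$, taken at fixed $\zeta$ and $E$, kills $H$, $G$, and $S/\hbar$. Hence it kills $c$, and so $c$ depends only on $E$. Finally $R(0)=1$ gives $c(w_0)=1$. Therefore $c=1$. \qed

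\subsection{Proof of equation \eqref{eq:sep}}
The equation $\zeta\tilde\JJ'=R$ has a unique solution $\tilde\JJ$ in $e^{A/\hbar}\OO[[\eta]]((\zeta^{-1}))$, because $A'/\eta$ is a unit. It has the form
\[
\tilde\JJ=\zeta^{-2}e^{A/\hbar}\big(j_0+O(\zeta^{-1})\big),\qquad j_0^2=\frac{\eta^3E_\eta}{4\pp^4}.
\]
Both $\JJ$ and $\tilde\JJ$ lie in $\mathbb{C}((\zeta^{-1}))[[t,\eta]]$. The string operator $\partial_{t_0}-\sum_kt_{k+1}\partial_{t_k}-\zeta$ kills $\JJ$ and $R$, and by uniqueness it kills $\tilde\JJ$. So $\JJ-\tilde\JJ$, which is independent of $t_0$, is killed by $\zeta+\sum_kt_{k+1}\partial_{t_k}$. Give $t_k$ weight $k$. Then the lowest weight term of $\JJ-\tilde\JJ$ must vanish, so $\JJ=\tilde\JJ$.

Write $f_j=\sum_lf_{jl}\psi^l$. Take the part of degree $b$ in $\sigma=(\sigma_0,\sigma_1,\dotsc)$ of
\[
\JJ(\zeta)\big|_{t+\sigma}\cdot\JJ(-\zeta)\big|_{t-\sigma},
\]
apply $\prod_j\big(\sum_lf_{jl}\partial_{\sigma_l}\big)$, and evaluate at the times \eqref{eq:times}. The coefficient of $\hbar^{2h}\zeta^{n-2}=\eta^{2h}\zeta^{b-4}$ is twice the left hand side of \eqref{eq:sep}. Indeed, the products of two correlators give $\delta_{\rm ev}-\delta_{\rm odd}$, the polar terms in $\tilde t$ give $\kappa_{n-1}$, and the polar terms in $\sigma$ give $\sum\psi_j^{n-1}$.

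On the other hand, $A/\hbar=\zeta A/\eta$ and $A/\eta$ is even in $\eta$. By the formula for $\tilde\JJ$ and \eqref{eq:special}, the same expression equals
\[
\zeta^{b-4}\,j_0^2\prod_j\frac{2f_j^\sharp}{\eta}+O(\zeta^{b-5}).
\]
The coefficient of $\eta^{2h}\zeta^{b-4}$ in it is $2^{b-2}\Res\eta^{-n}\prod_jf_j^\sharp\,z^{-4}dE$. \qed

\subsection{Proof of equation \eqref{eq:irr}}
We restrict \eqref{eq:twopoint} to $\zeta_1=-\zeta_2=\zeta$, where its last term vanishes. Replacing $\zeta$ by $-\zeta$ amounts to replacing $\hbar$ by $-\hbar$ at fixed $\eta$. So Lemma~\ref{lem:laplace} writes the right hand side as a formal Gaussian integral in two variables, which we call $E_{1}=E+\delta/2$ and $E_2=E-\delta/2$. We obtain
\begin{equation}\label{eq:double}
\partial_\eta^2\big(\eta\,V(\zeta,-\zeta)\big)=\iint e^{(\eta\delta+S(E_1)-S(E_2))/\hbar}\,\mathcal N .
\end{equation}
The normalization, which is fixed by the leading term $R(\zeta)R(-\zeta)=\eta E_\eta\pp^{-2}+O(\hbar)$, is
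\[
\iint e^{\delta(\eta-\eta(E))/\hbar}\,\delta^kF(E)=(\hbar\partial_\eta)^k(FE_\eta).
\]
Writing $G_i=G(E_i)$, the amplitude $\mathcal N$ is given by
\begin{multline*}
-4\mathcal N=4(E-w)G_1G_2-\tfrac12\hbar^2(G_1''G_2+G_1G_2''-G_1'G_2')\\
-\hbar(G_1+G_2)\Big(\frac{G_1'}{G_1}-\frac{G_2'}{G_2}\Big)-2\Big(\frac{G_1}{G_2}+\frac{G_2}{G_1}+1\Big).
\end{multline*}
By \eqref{eq:G}, we have $\mathcal N=1$ when $\delta=0$. Up to total order two in $\delta$ and $\hbar$,
\begin{align*}
\mathcal N&=1+\frac{\delta^2}{4\pp^4}-\frac{\hbar\,\delta\,w_0'}{\pp^5},\\
\frac{S(E_1)-S(E_2)}{\hbar}&=-\frac{\delta\,\eta(E)}\hbar-\frac{\delta^3\ddot\eta}{24\hbar}+\hbar\,\delta\,\dot S_1 .
\end{align*}
By \eqref{eq:special}, the coefficient of $\hbar^2$ in \eqref{eq:double} at the times \eqref{eq:times} is therefore
\[
\partial_\eta(\omega E_\eta)+\partial_\eta^2\Big(\frac{E_\eta}{4z^4}\Big)-\partial_\eta^3\Big(\frac{\ddot\eta\,E_\eta}{24}\Big).
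\]
The left hand side of \eqref{eq:irr} is the coefficient of $\hbar^{2g}\zeta^{n-2}=\hbar^2\eta^{n-2}$ in $V(\zeta,-\zeta)$. To extract it, multiply the last display by $\eta^{2-n}d\eta/((n-1)(n-2))$, take the residue, and integrate by parts. This gives \eqref{eq:irr}. \qed

\medskip
Proposition~\ref{prop:sums} is now established, and with it Theorem~\ref{thm:residue} and Propositions~\ref{prop:jacobian}--\ref{prop:etale}.

\section{The Relationship with the tautological ring of $\Ab_g$}\label{sec:taut}

By \cite{vdG}, the tautological ring of $\Ab_g$ is $\Q[\lambda_1,\dotsc,\lambda_g]$ modulo Mumford's relation, and
\[
\operatorname{vol}_g:=\int_{\Ab_g}\lambda_1\dotsm\lambda_g=\prod_{i=1}^g\frac{|B_{2i}|}{4i}.
\]
Thus $N_g=4\,\Pi_g\operatorname{vol}_g$. Mumford's relation reads $\lambda_j^2=2\lambda_{j+1}\lambda_{j-1}-2\lambda_{j+2}\lambda_{j-2}+\dotsb$. It follows that
\begin{equation}\label{eq:rules}
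\lambda_g\dotsm\lambda_{j+1}\cdot\lambda_j^2=0,\qquad
\lambda_g\dotsm\lambda_{j+2}\cdot(\lambda_j^2-2\lambda_{j+1}\lambda_{j-1})=0 .
\end{equation}

The Torelli map of stacks has degree two onto its image. The \'etale Prym map has degree one onto its image for $g\ge6$ \cite{FS}. It extends to a toroidal modification of $\Rb_{g+1,0}$, compatibly with the Hodge bundles (see \cite{LMN}). So the pairings of $[\Jac_g]$ and $[\Prym_g]$ with Hodge classes are given by $\frac12\int_{\M_g}$ and $\int_{\Rb_{g+1,0}}$.

\medskip
\noindent\textsc{Proof of Theorem~\ref{thm:faber}:} Let $\alpha_1$ and $\alpha_2$ be the coefficients of $\lambda_1\dotsm\lambda_{g-3}$ and $\lambda_2\dotsm\lambda_{g-4}\lambda_{g-2}$. Every other square-free monomial of this degree is divisible by $\lambda_g$, by $\lambda_{g-1}$, or by $\lambda_{g-2}\lambda_{g-3}$. By \eqref{eq:rules}, it pairs to zero with both $\Lambda$ and $\lambda_g\lambda_{g-1}\lambda_{g-3}\lambda_1$. Applying the second rule in \eqref{eq:rules} for $j=g-3,\dotsc,1$ gives
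\[
(\lambda_g\lambda_{g-1}\lambda_{g-3}\lambda_1)\cdot\lambda_1\dotsm\lambda_{g-3}=2^{g-3}\lambda_1\dotsm\lambda_g .
\]
So Proposition~\ref{prop:jacobian} says that
\[
\alpha_1=\frac{\Pi_g}{2g-2},\qquad 2^{g-3}\alpha_1+\alpha_2=\frac{g\,\Pi_g}{12},
\]
and the theorem follows. \qed

\medskip
\noindent\textsc{Proof of Theorem~\ref{thm:prym}:} Modulo $(\lambda_{g-2},\lambda_{g-1},\lambda_g)$, the projection has the form
\[
(\alpha_1\lambda_1\lambda_2+\alpha_2\lambda_3)\,\lambda_4\dotsm\lambda_{g-3}.
\]
By \eqref{eq:rules}, its pairings with $\Lambda\lambda_3$ and $\Lambda\lambda_1\lambda_2$ are $\alpha_1\operatorname{vol}_g$ and $(4\alpha_1+\alpha_2)\operatorname{vol}_g$. Since $3\lambda_3=p_3+\lambda_1\lambda_2$, Proposition~\ref{prop:etale} gives
\[
3\alpha_1=\Pi_g(P_g+Q_g),\qquad 4\alpha_1+\alpha_2=\Pi_gP_g ,
\]
and the theorem follows. \qed

\begin{remark}
The formulas pass several checks which were not used in deriving them. By \eqref{eq:rules}, the integrals for $b=0$ and $b=2$ must vanish when $g=3$ or $4$, and they do. For $g=5$ we find $\Pi_5P_5=-\Pi_5Q_5=27$, so each of the two computations in \S\ref{sec:etale} recovers the Donagi--Smith degree. For $g=5$ and $b=2$, where the two branch points are ordered, Proposition~\ref{prop:ramified} gives the class $2\cdot1836\,\lambda_1$ on $A_5$. This agrees with the pushforward of the ramified boundary divisor computed in \cite{FGSV}.
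\end{remark}

\end{document}
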